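# A short proof of Shimada's theorem on Zariski pairs

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

The following terminology is due to Artal Bartolo [1]. We work over $\mathbb C$.

**Definition.** Two reduced curves $C_1,C_2\subset\mathbb P^2$ of equal degree form a *Zariski pair* if $(T_1,C_1)$ and $(T_2,C_2)$ are diffeomorphic for suitable tubular neighborhoods $T_i$ of $C_i$, although $(\mathbb P^2,C_1)$ and $(\mathbb P^2,C_2)$ are not homeomorphic.

For irreducible curves of equal degree, the first condition holds as soon as their singular points agree in number and topological type ([1], [4]).

The oldest example consists of two sextics with six cusps, for which Zariski ([15], [17]) found that the complements have fundamental groups $\mathbb Z/2*\mathbb Z/3$ and $\mathbb Z/6$. Artal Bartolo [1] obtained both sextics from cubics by a Kummer covering. Shimada [12] developed this construction into a general criterion, and deduced from it the existence of the two series below. A singular point has *type $(p,q)$* if its equation in suitable local coordinates is $x^p+y^q=0$.

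*Series I.* For each $q\ge2$ prime to $3$, there is a Zariski pair of degree $3q$ in which each curve has exactly $3q$ singular points, all of type $(3,q)$. One complement has a non-abelian fundamental group and the other an abelian one.

*Series II.* For each odd $q\ge3$, there is a Zariski pair of degree $4q$ in which each curve has exactly $8q$ singular points, all of type $(2,q)$. Again one group is non-abelian and the other abelian.

This note gives a short proof of the criterion and of both series. The curves are Shimada's. What changes is the treatment of the fundamental groups.

The difficulty lies in the abelian member, which comes from a general member of a pencil. Shimada compares its complement with the total space of a family, using his theorem on fundamental groups of open varieties [10, Theorem 1]. The cubic with three tangent lines that underlies Series I was later studied in [2] and, by braid monodromy, in [3].

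The closest work is that of Cogolludo-Agustín and Elduque [6, Corollary 1.9]. They prove that an irreducible generic member of a plane pencil with at most one multiple fiber has a complement with cyclic fundamental group. Their proof rests on an orbifold version of Nori's exact sequence [9, Lemma 1.5], and on presentations worked out in [5].

Our Proposition 2 is in substance a special case of their result, but we prove it directly, by choosing two discs. On a general line we find a disc which carries all the generators of the group, and which lies in a region where the pencil is a product. No exact sequence, presentation or monodromy computation is needed. The product structure near a generic fiber is also exploited in [6], and in an argument of Kaliman reported in [14, §5.2]. I have not found the choice of discs in the literature.

For the non-abelian member, a brief covering argument replaces the computation of the whole group ([8], [11]) quoted in [12].

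## §1. A criterion for Zariski pairs

We use three standard general-position theorems.

**(B)** (Bertini.) A general member of a pencil of hypersurfaces in $\mathbb P^r$ is smooth outside the base locus. A general linear subspace is transversal to a given smooth locally closed subvariety.

**(T)** (Generic triviality, [13, Corollaire 5.1].) A non-constant regular function on an irreducible algebraic variety is a topologically locally trivial fibration over the complement of a finite subset of $\mathbb C$.

**(Z)** (Zariski, [16], [7].) Let $V\subset\mathbb P^r$ be a hypersurface and $\Lambda$ a general linear subspace. Then $\pi_1(\Lambda\setminus V)\to\pi_1(\mathbb P^r\setminus V)$ is surjective if $\Lambda$ is a line, and bijective if $\Lambda$ is a plane.

Throughout, $p,q\ge2$ are coprime integers and $k\ge1$.

**1.1. Non-abelian members.** Take general ternary forms $f$ and $g$ of degrees $pk$ and $qk$, and put
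$$C_1=\{f^q+g^p=0\}\subset\mathbb P^2 .$$

**Proposition 1.** *The curve $C_1$ has degree $pqk$ and exactly $pqk^2$ singular points, all of type $(p,q)$. The group $\pi_1(\mathbb P^2\setminus C_1)$ is non-abelian.*

*Proof.* The curves $f=0$ and $g=0$ meet transversally in $pqk^2$ points, and each of these is a point of type $(p,q)$ on $C_1$. There are no other singular points, by (B) applied to the pencil $f^q+\lambda g^p$, since $\lambda\neq0$ can be absorbed into $g$.

The smooth affine curve $\Gamma=\{u^q+v^p=1\}$ is a $p$-sheeted cover of the $u$-line, branched over $q$ points and totally ramified there. So it is connected, its Euler number is $p-(p-1)q$, and $\pi_1(\Gamma)$ is free of rank $(p-1)(q-1)\ge2$.

The surface $M=\{f^q+g^p=1\}\subset\mathbb C^3$ is a finite unramified covering of $\mathbb P^2\setminus C_1$. Let $N$ be a connected component of the curve in $M$ lying over a line which misses $\{f=g=0\}$. The composite
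$$N\hookrightarrow M\xrightarrow{\ (f,g)\ }\Gamma$$
is not constant, so it becomes a finite unramified covering after finitely many points are deleted from $N$ and $\Gamma$. Hence the image of $\pi_1(N)$ has finite index in $\pi_1(\Gamma)$, and is non-abelian. Therefore $\pi_1(M)$, based at a point of $N$, is a non-abelian subgroup of $\pi_1(\mathbb P^2\setminus C_1)$. ∎

**1.2. Cyclic partners.** The next proposition is the main step. The member $B=0$ of the pencil is allowed to be non-reduced.

**Proposition 2.** *Let $A$ and $B$ be coprime forms of degree $d\geq 1$ on $\mathbb P^r$, $r\ge2$. Assume that $V_t=\{A+tB=0\}$ is reduced for every $t\in\mathbb C$. Then $\pi_1(\mathbb P^r\setminus V_t)$ is cyclic for all but finitely many $t$.*

*Proof.* By (T), the function
$$h=-A/B:\ \mathbb P^r\setminus\{B=0\}\longrightarrow\mathbb C$$
is a locally trivial fibration outside a finite set $\Sigma\subset\mathbb C$. Fix $t\in\mathbb C\setminus\Sigma$, and then take a general line $\Lambda$. It misses $\{A=B=0\}$, so $h$ defines a branched covering $\eta:\Lambda\to\mathbb P^1$ of degree $d$. It also meets each of the finitely many reduced hypersurfaces $V_s$, $s\in\Sigma$, in $d$ distinct points. Thus *no point of $\Sigma$ is a branch value of $\eta$.*

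Any finite subset of a connected surface lies in the interior of a smoothly embedded closed disc: thicken a simple arc through its points. We use this twice.

First choose a closed disc $\Delta\subset\mathbb P^1$ which has $\Sigma\cup\{\infty\}$ in its interior, and which contains neither $t$ nor any finite branch value of $\eta$. Since $\Delta$ contains at most one branch value, $\eta^{-1}(\Delta)$ is a disjoint union of closed discs. Its complement in the sphere $\Lambda$ is therefore connected, and contains $\eta^{-1}(t)=\Lambda\cap V_t$.

We can thus choose a second closed disc
$$E\subset\Lambda\setminus\eta^{-1}(\Delta)$$
with $\Lambda\cap V_t$ in its interior. The space $\Lambda\setminus V_t$ is obtained from $E\setminus V_t$ by attaching a 2-cell. So, by (Z),
$$\pi_1(E\setminus V_t)\longrightarrow\pi_1(\mathbb P^r\setminus V_t)\quad\text{is surjective.}\tag{$*$}$$

Now $D=\mathbb P^1\setminus\Delta$ is an open disc in $\mathbb C\setminus\Sigma$ containing $t$. We may therefore identify $h^{-1}(D)$ with $\Phi\times D$, where $\Phi=h^{-1}(t)$ and $h$ is the second projection. This product contains $E$, so we have inclusions
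$$E\setminus V_t\ \subset\ \Phi\times(D\setminus\{t\})\ \subset\ \mathbb P^r\setminus V_t .$$
The projection $E\setminus V_t\to\Phi$ extends over the disc $E$, and so is trivial on $\pi_1$. Hence the surjection $(*)$ factors through $\pi_1(D\setminus\{t\})=\mathbb Z$. ∎

We turn to Shimada's pencils. Suppose that $n=pk\ge3$. Let $F_0$ be a form of degree $n$ in $X_1,\dots,X_n$, and put $F_t=F_0+tX_1\cdots X_n$. Consider the following conditions.

(i) $F_t$ is squarefree for every $t\in\mathbb C$.

(ii) For each $i$ we have $F_0|_{X_i=0}=d_i^{\,p}$, where $d_i$ is a non-zero squarefree form divisible by none of the variables.

Put
$$G_t=F_t(Y_1^q,\dots,Y_n^q)=G_0+t\,(Y_1\cdots Y_n)^q,\qquad V_t=\{G_t=0\}\subset\mathbb P^{n-1}.$$

**Proposition 3.** *Assume (i) and (ii). Then $G_0$ is prime to $Y_1\cdots Y_n$, and $V_t$ is reduced for every $t\in\mathbb C$. For general $t$, a general plane section of $V_t$ has degree $pqk$ and exactly $pqk^2$ singular points, all of type $(p,q)$.*

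*Proof.* The map $(Y_j)\mapsto(Y_j^q)$ is a local isomorphism wherever all coordinates are non-zero. Hence the substitution $X_j=Y_j^q$ preserves the property of being squarefree and divisible by no variable. By (i) and (ii), the forms $F_t$ and $d_i$ have this property. So do $G_t$ and the forms $e_i$ obtained from the $d_i$. This proves the first assertion.

The base locus of the pencil is the union of the sets $Z_i=\{Y_i=e_i=0\}$. Each $Z_i$ is a reduced hypersurface of degree $qk$ in $\{Y_i=0\}$, with no component in another coordinate hyperplane. By (ii) we can write
$$G_t=e_i^{\,p}+Y_i^q\,u_{i,t},\qquad u_{i,t}=u_{i,0}+t\prod_{j\ne i}Y_j^q .$$
On a given component of $Z_i$, the form $u_{i,t}$ vanishes identically for at most one $t$. Take $t$ different from these finitely many values, and such that $V_t$ is smooth outside the base locus, as (B) allows.

By (B) again, the section of $V_t$ by a general plane $\Pi$ is smooth outside the base locus. Moreover, $\Pi$ meets each $Z_i$ transversally in $qk$ points, at which $u_{i,t}$ and the $Y_j$ with $j\ne i$ do not vanish. This gives $nqk=pqk^2$ distinct points. In an affine chart at such a point, $x=e_i$ and $y=Y_i\,u_{i,t}^{1/q}$ are local coordinates on $\Pi$, and the section is $x^p+y^q=0$. Its degree is $nq=pqk$. ∎

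**1.3. Summary.** We can now prove Shimada's criterion [12, §1.3].

**Theorem.** *Let $F_0$ satisfy (i) and (ii), and let $C_2$ be a general plane section of $V_t$ for a general $t$. Then $C_1$ and $C_2$ both have degree $pqk$ and exactly $pqk^2$ singular points, all of type $(p,q)$. The group $\pi_1(\mathbb P^2\setminus C_1)$ is non-abelian, the group $\pi_1(\mathbb P^2\setminus C_2)$ is cyclic, and $(C_1,C_2)$ is a Zariski pair.*

*Proof.* Propositions 1 and 3 give the degrees, the singularities and the assertion on the first group. By Proposition 3, we may apply Proposition 2 with $A=G_0$ and $B=(Y_1\cdots Y_n)^q$. Together with (Z), it shows that the second group is cyclic.

Since $p$ and $q$ are coprime, every singular point has a single branch, so both curves are irreducible. They have the same degree and singularities, and their complements are not homeomorphic. ∎

Condition (i) is assumption (1) of [12], and condition (ii) amounts to assumptions (2) and (3) there. Assumption (4) of [12], on the singular locus of $\{F_t=0\}$, need not be checked.

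## §2. Construction of Series I

Take $p=3$ and $k=1$, and put $\omega=e^{2\pi i/3}$. Series I follows from the Theorem and the next statement.

**Proposition 4.** *The cubic form*
$$F_0=(Y+Z)^3+(Z+X)^3+(Y+\omega X)^3-X^3-Y^3-Z^3$$
*satisfies (i) and (ii).*

*Proof.* The restrictions of $F_t$ to $X=0$, $Y=0$ and $Z=0$ are the cubes of $Y+Z$, $Z+X$ and $Y+\omega X$. This gives (ii).

A repeated factor of $F_t$ would be a linear form $\alpha X+\beta Y+\gamma Z$ whose three restrictions are proportional to these three linear forms. Then $\beta=\gamma$, $\gamma=\alpha$ and $\alpha=\omega\beta$, so the form is zero. This gives (i). ∎

## §3. Construction of Series II

Take $p=2$ and $k=2$, and put $a=X_1^2$, $b=X_2^2$, $c=X_3X_4$. Series II follows from the Theorem and the next statement.

**Proposition 5.** *The quartic form*
$$F_0=(a+b)^2+2c\,(a-b)+c^2$$
*satisfies (i) and (ii).*

*Proof.* The restrictions of $F_t$ to $X_1=0,\dots,X_4=0$ are the squares of
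$$b-c,\qquad a+c,\qquad a+b,\qquad a+b .$$
These forms are squarefree and divisible by no variable, which gives (ii).

Suppose that $R^2$ divides $F_t$, where $R$ is a non-constant form. The four restrictions of $R$ are non-zero and divide the four forms above. As $b-c$ is irreducible, $R$ has degree $2$, and so its restrictions are non-zero scalar multiples of these forms. The coefficients $\alpha,\beta,\gamma$ of the monomials $a,b,c$ in $R$ then satisfy $\beta=-\gamma\ne0$, $\alpha=\gamma$ and $\alpha=\beta$. This is impossible, so (i) holds. ∎

## References

[1] Artal Bartolo, E.: *Sur les couples de Zariski*, J. Algebraic Geom. **3** (1994), 223–247.

[2] Artal Bartolo, E., Carmona Ruber, J.: *Zariski pairs, fundamental groups and Alexander polynomials*, J. Math. Soc. Japan **50** (1998), 521–543.

[3] Artal Bartolo, E., Cogolludo-Agustín, J. I., Ortigas-Galindo, J.: *Kummer covers and braid monodromy*, arXiv:1205.5427.

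[4] Artal Bartolo, E., Cogolludo-Agustín, J. I., Tokunaga, H.: *A survey on Zariski pairs*, Adv. Stud. Pure Math. **50** (2008), 1–100.

[5] Cogolludo-Agustín, J. I., Elduque, E.: *Quasi-projective varieties whose fundamental group is a free product of cyclic groups*, arXiv:2210.17282.

[6] Cogolludo-Agustín, J. I., Elduque, E.: *The fundamental group of the complement of a generic fiber-type curve*, arXiv:2507.15814.

[7] Hamm, H., Lê, D. T.: *Un théorème de Zariski du type de Lefschetz*, Ann. Sci. École Norm. Sup. (4) **6** (1973), 317–355.

[8] Némethi, A.: *On the fundamental group of the complement of certain singular plane curves*, Math. Proc. Cambridge Philos. Soc. **102** (1987), 453–457.

[9] Nori, M. V.: *Zariski's conjecture and related problems*, Ann. Sci. École Norm. Sup. (4) **16** (1983), 305–344.

[10] Shimada, I.: *Fundamental groups of open algebraic varieties*, Topology **34** (1995), 509–531.

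[11] Shimada, I.: *A weighted version of Zariski's hyperplane section theorem and fundamental groups of complements of plane curves*, arXiv:alg-geom/9505004.

[12] Shimada, I.: *A note on Zariski pairs*, Compositio Math. **104** (1996), 125–133. Numbering as in arXiv:alg-geom/9505007.

[13] Verdier, J.-L.: *Stratifications de Whitney et théorème de Bertini–Sard*, Invent. Math. **36** (1976), 295–312.

[14] Zaidenberg, M.: *Lectures on exotic algebraic structures on affine spaces*, arXiv:math/9801075.

[15] Zariski, O.: *On the problem of existence of algebraic functions of two variables possessing a given branch curve*, Amer. J. Math. **51** (1929), 305–328.

[16] Zariski, O.: *A theorem on the Poincaré group of an algebraic hypersurface*, Ann. of Math. **38** (1937), 131–141.

[17] Zariski, O.: *The topological discriminant group of a Riemann surface of genus $p$*, Amer. J. Math. **59** (1937), 335–358.
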